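\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}

\title[The fixed-magnetization threshold of the Ising antiferromagnet]{The fixed-magnetization threshold of the \\ Ising antiferromagnet at large degree}
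\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the antiferromagnetic Ising model on $\Delta$-regular graphs. Davies and Perkins showed that approximate counting at fixed magnetization has a computational threshold, equal to the infimum of the occupancy fraction at the critical field of the $\Delta$-regular tree. They conjectured that the clique $K_{\Delta+1}$ attains this infimum. This was known only for $\Delta=3$ and part of the temperature range, by a computer-assisted proof.

Our main result proves the conjecture at all temperatures for all sufficiently large $\Delta$. We also prove it for every $\Delta\ge3$ outside an interval of edge activities of length less than $1/\Delta$. The main difficulty lies near the critical temperature, where the critical field tends to zero and nearly bipartite graphs have large staggered fluctuations.

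Finally, we disprove, for every $\Delta\ge7$, the conjecture of Davies and LeBlanc that $K_{\Delta,\Delta}$ maximizes the occupancy fraction.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

The antiferromagnetic Ising model on a finite simple graph $G=(V,E)$, with edge activity $B\in(0,1)$ and external field $\lam\in(0,1]$, assigns to $\sig\in\{\pm1\}^V$ the probability
\[
\mu_{G,B,\lam}(\sig)=\frac{B^{\mathrm{mono}(\sig)}\lam^{|\sig^{-1}(-1)|}}{Z_G(B,\lam)}\,,
\qquad\text{where}\qquad
Z_G(B,\lam)=\sum_{k=0}^{|V|}c_k(G,B)\lam^k
\]
is the partition function and $\mathrm{mono}(\sig)$ counts the edges whose endpoints have equal spins. The coefficient $c_k(G,B)$ is the partition function of the \emph{fixed-magnetization} model, in which exactly $k$ spins are minus. The \emph{occupancy fraction}
\[
\alpha_G(B,\lam)=\frac{\lam}{|V|}\frac{\partial}{\partial\lam}\log Z_G(B,\lam)
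\]
is the expected fraction of minus spins.

For $\Delta$-regular graphs with $\Delta\ge3$, the complexity of approximating $Z_G$ is governed by the infinite $\Delta$-regular tree. Let $B_c=(\Delta-2)/\Delta$. For $B<B_c$ there is a critical field $\lam_c=\lam_c(\Delta,B)<1$ such that the Gibbs measure on the tree is unique exactly when $\lam\le\lam_c$. Efficient approximation is possible for $\lam<\lam_c$ \cite{Wei,SST}, and is impossible for $\lam>\lam_c$ unless $\mathrm{NP}=\mathrm{RP}$ \cite{SS,GSV}.

In this paper we study the corresponding threshold at fixed magnetization. For $\Delta\ge3$ and $B<B_c$, set
\begin{equation}\label{eqAlphaC}
\alpha_c(\Delta,B)=\inf\{\alpha_G(B,\lam_c): G\text{ is $\Delta$-regular}\}\,.
\end{equation}
Davies and Perkins \cite[Theorem 3]{DP} proved the following. For $\alpha<\alpha_c$ there is a fully polynomial-time randomized approximation scheme (FPRAS) for $c_{\lfloor\alpha|V|\rfloor}(G,B)$ on $\Delta$-regular graphs, together with an efficient sampler. For $\alpha_c<\alpha\le1/2$ there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. Their theorem does not locate the threshold, since \eqref{eqAlphaC} is an extremal problem over infinitely many graphs. They conjectured \cite[Section 1.5]{DP} that the clique $K_{\Delta+1}$ attains the infimum.

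The analogous extremal problem is solved for two related models. For the hard-core model the clique is extremal, by a short argument going back to Cutler and Radcliffe \cite{CR}. For the ferromagnetic Ising model, correlation inequalities show that the extremum is given by the tree \cite{CDKP}. For the antiferromagnet, Davies and LeBlanc \cite{DL} proved the conjecture when $\Delta=3$ and $B\le0.3128$, using a computer analysis of a linear program. They showed that their program fails closer to $B_c=1/3$, and that $K_4$ is not the minimizer at some other values of $(B,\lam)$. More recently, Lee and Seo \cite{LS} proved that the clique minimizes $\frac1{|V|}\log Z_G$ for all parameters. By the examples in \cite{DL}, that inequality cannot in general be differentiated in $\lam$. To our knowledge, no case of the conjecture with $\Delta\ge4$ was known.

\subsection{The minimum occupancy fraction and the computational threshold}

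Our main result proves the Davies--Perkins conjecture for all but finitely many degrees.

\begin{theorem}\label{thmMain}
There is an absolute constant $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$, $0<B<B_c$ and $0<\lam\le\lam_c$. Every $\Delta$-regular graph $G$ satisfies
\begin{equation}\label{eqMain}
\alpha_G(B,\lam)\ge\alpha_{K_{\Delta+1}}(B,\lam)\,,
\end{equation}
with equality if and only if every component of $G$ is a copy of $K_{\Delta+1}$.
\end{theorem}

Our second result holds in every degree.

\begin{theorem}\label{thmAll}
Let $\Delta\ge3$, $0<B<1$ and $0<\lam\le B^{\Delta-2}$. Then \eqref{eqMain} holds for every $\Delta$-regular graph $G$, with the same cases of equality. If $B\le\frac{\Delta-2}{\Delta+1}$, this range includes every $\lam\le\lam_c$.
\end{theorem}

Together with \cite[Theorem 3]{DP}, these results make the threshold explicit.

\begin{corollary}\label{corThreshold}
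Suppose that $\Delta\ge\Delta_0$ and $0<B<B_c$, or that $\Delta\ge3$ and $0<B\le\frac{\Delta-2}{\Delta+1}$. Then the computational threshold of the fixed-magnetization antiferromagnetic Ising model on $\Delta$-regular graphs is
\[
\alpha_c(\Delta,B)=\frac{\sum_{k=1}^{\Delta+1}\binom{\Delta}{k-1}B^{-k(\Delta+1-k)}\lam_c^k}{\sum_{k=0}^{\Delta+1}\binom{\Delta+1}{k}B^{-k(\Delta+1-k)}\lam_c^k}\,.
\]
\end{corollary}

We have not computed $\Delta_0$, and the value our proof would give is very large. We do not prove the conjecture when $\Delta<\Delta_0$ and $\frac{\Delta-2}{\Delta+1}<B<\frac{\Delta-2}{\Delta}$. For $\Delta=3$, part of that interval is covered by \cite{DL}.

\subsection{The maximum occupancy fraction}

In the hard-core model, $K_{\Delta,\Delta}$ maximizes the occupancy fraction at every fugacity \cite{DJPR}. Davies and LeBlanc conjectured the same for the antiferromagnetic Ising model, for all $\Delta\ge3$ and $B,\lam\in[0,1]$ \cite[Conjecture 5(i)]{DL}. (Part (ii) of their conjecture was proved in \cite{LS}.) We show that this fails at low temperature. Let $\mathrm{Cr}_\Delta$ be the $\Delta$-regular graph obtained by deleting a perfect matching from $K_{\Delta+1,\Delta+1}$.

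\begin{theorem}\label{thmBiclique}
Fix $\Delta\ge7$ and $\lam\in(0,1)$. As $B\to0$,
\[
\alpha_{\mathrm{Cr}_\Delta}(B,\lam)-\alpha_{K_{\Delta,\Delta}}(B,\lam)=\frac12\binom\Delta3\Big(\frac1\lam-\lam\Big)B^{5\Delta-12}+O(B^{5\Delta-11})\,.
\]
In particular, $K_{\Delta,\Delta}$ does not maximize the occupancy fraction when $B$ is small.
\end{theorem}

\subsection{Proof outline}

Write $B=e^{-2\beta}$, $\lam=e^{-2h}$, $n=\Delta+1$, $b=\beta n$ and $K=K_{\Delta+1}$. Let $m_G=1-2\alpha_G$ be the mean magnetization. Our goal is to show that $m_G\le m_K$.

\subsubsection{An identity for the magnetization}
Let $s_v$ be the average spin in the closed neighborhood of $v$. We find a function $\psi$, not depending on $G$, such that $m_K-m_G$ is a positive multiple of
\begin{equation}\label{eqOutline}
\sum_{uv\in E}\E\big[\one_{\sig_u\ne\sig_v}\tanh(b(s_u-s_v))\,(\psi(s_u)-\psi(s_v))\big]\,.
\end{equation}
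In the language of the occupancy method \cite{DJPR}, $\psi$ is a dual solution of a local linear program. It solves a one-dimensional difference equation, so no enumeration of local structures is needed. A maximum principle shows that $\psi$ is increasing when $\lam\le B^{\Delta-2}$, which gives Theorem~\ref{thmAll}.

\subsubsection{The critical point}
Near $B_c$, the function $\psi$ is no longer monotone. For large $n$ and small $s$ and $h$, its slope is approximately $(5h-4s)/24$. This is positive at the mean-field value $s\approx h/2$, so concentration of $s_v$ suffices if $h$ is not too small. However, $\lam_c\to1$ as $B\to B_c$, so $h$ can be arbitrarily small compared with the fluctuations of $s_v$. We must then estimate the average over edges of the third moment
\begin{equation}\label{eqOutlineThird}
\E\big[(s_u-s_v)^2(s_u+s_v)\big]
\end{equation}
with an error that is $o(h)$ times the average of $\E(s_u-s_v)^2$. The estimate has to hold at criticality, and for every regular graph.

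\subsubsection{Field reversal and the third moment}
Uniqueness on the tree implies that replacing $h$ by $-h$ changes every conditional log-odds by $O(h)$. We deduce that an odd function $F$ of $N$ spins has mean at most about $h\sqrt N\,\E|F|$. This supplies the factor $h$, but on its own it is too weak for \eqref{eqOutlineThird}.

We therefore integrate by parts repeatedly, replacing each local average by an alternating average along a random walk. Only the staggered part of the configuration survives this operation, and that part nearly cancels across an edge. What remains is the cube of a small linear form. This form involves too many spins for the bound on odd functions to be useful. We reduce its support by random sampling, as in Maurey's empirical method \cite{Pis}.

\subsection*{Organization}
Section~\ref{secTrees} recalls the tree recursion and proves the field reversal estimates. In Section~\ref{secIdentity} we derive \eqref{eqOutline} and prove Theorem~\ref{thmAll}. Section~\ref{secWindow} proves Theorem~\ref{thmMain} assuming the third-moment estimate, which is established in Section~\ref{secThird}. Section~\ref{secBiclique} proves Theorem~\ref{thmBiclique} and can be read independently.

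\section{Ising model on trees and reversal of the field}\label{secTrees}

In this section we collect the consequences of tree uniqueness that we need. We keep the notation $\beta,h,n,b,K,m_G$ from the outline. For a graph $H$ and $g\in\R^{V(H)}$, let
\[
\mu_{H,g}(\sig)\propto\exp\Big(\langle g,\sig\rangle-\beta\sum_{uv\in E(H)}\sig_u\sig_v\Big)\,,
\]
so that $\mu_{G,B,\lam}=\mu_{G,h\one}$. Throughout, $G$ is $\Delta$-regular, and $\Prob$ and $\E$ refer to $\mu_{G,h\one}$.

\subsection{The tree recursion}
Put $\theta=\tanh\beta$ and
\[
\varphi(x)=\tanh^{-1}(\theta\tanh x)=\frac12\log\frac{\cosh(x+\beta)}{\cosh(x-\beta)}\,,
\qquad f(x)=h-(\Delta-1)\varphi(x)\,.
\]
For $h>0$, the decreasing map $f$ has a unique fixed point $x_*$, and $0<x_*<h$. The condition $B<B_c$ is equivalent to $(\Delta-1)\theta>1$. We use the following standard description of the uniqueness region (see \cite[Chapter 12]{Geo} and \cite{SST}). If $B<B_c$ and $\lam\le\lam_c$, then $x_*$ is the only fixed point of $f\circ f$, and $(\Delta-1)\varphi'(x_*)\le1$, with equality at $\lam=\lam_c$.

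\begin{lemma}\label{lemTree}
If $B<B_c$ and $\lam\le\lam_c$, then $(\Delta-1)\varphi(h)\le h$ and $(\Delta-1)\theta\le\cosh^2x_*$.
\end{lemma}

\begin{proof}
The function $f(f(x))-x$ is positive near $-\infty$ and vanishes only at $x_*>0$. It is therefore positive at $0$, where it equals $h-(\Delta-1)\varphi(h)$. The second claim follows from $\varphi'(x)\ge\theta/\cosh^2x$.
\end{proof}

The next lemma gives the last sentence of Theorem~\ref{thmAll}.

\begin{lemma}\label{lemRange}
If $\Delta\ge3$ and $B\le\frac{\Delta-2}{\Delta+1}$, then $\lam_c<B^{\Delta-2}$.
\end{lemma}

\begin{proof}
Take $\lam=\lam_c$, and put $k=\Delta-1$, $\gamma=B^2$ and $R=e^{-2x_*}/B$. The equations $f(x_*)=x_*$ and $k\varphi'(x_*)=1$ become
\[
\lam_cB^{2-\Delta}=\gamma R\Big(\frac{1+R}{1+\gamma R}\Big)^k\,,\qquad k(1-\gamma)R=(1+R)(1+\gamma R)\,.
\]
Define $y$ by $R=(ky+1)/(k-1)$. The second equation gives $\gamma R=(k-1)y/(k+y)$. Since $0<\gamma R^2<1$, we have $0<y<1$. Substituting,
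\[
B^2=\frac{(k-1)^2}{k^2+1+k(y+1/y)}\,,\qquad
\lam_cB^{2-\Delta}=y\Big(1+\frac{1+y}{k-1}\Big)^{k-1}\le ye^{1+y}\,.
\]
If $B\le(k-1)/(k+2)$, then $y+1/y>4$. Hence $y<2-\sqrt3<0.27$ and $ye^{1+y}<1$.
\end{proof}

\subsection{Comparison of external fields}
Define $x_v(H,g)$ by $\tanh x_v(H,g)=\E_{\mu_{H,g}}\sig_v$.

\begin{lemma}\label{lemCompare}
Let $H$ have maximum degree at most $\Delta$, let $v\in V(H)$, and let $g,g'\in\R^{V(H)}$.
\begin{enumerate}[(a)]
\item If $B<B_c$ and $\lam\le\lam_c$, then $|x_v(H,g+h\one)-x_v(H,g-h\one)|\le2h$.
\item If $\zeta>0$ and $\|g-g'\|_\infty+2(\Delta-1)\varphi(\zeta)\le2\zeta$, then $|x_v(H,g)-x_v(H,g')|\le4\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Weitz's recursion \cite{Wei}. Let $w_1,\dots,w_r$ be the neighbors of $v$. Fixing $\sig_v=\pm1$ adds the field $\mp\beta$ at each $w_i$. Changing these fields one at a time, and telescoping the ratio of partition functions, gives
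\begin{equation}\label{eqWeitz}
x_v(H,g)=g_v-\sum_{i=1}^r\varphi\big(x_{w_i}(H-v,g+a^{(i)})\big)\,.
\end{equation}
Here $a^{(i)}$ equals $-\beta$ at $w_1,\dots,w_{i-1}$, equals $\beta$ at $w_{i+1},\dots,w_r$, and is zero elsewhere. Each $w_i$ has degree at most $\Delta-1$ in $H-v$. Since $\varphi'$ is positive, even and decreasing in $|x|$,
\begin{equation}\label{eqIncrement}
0\le\varphi(x')-\varphi(x)\le2\varphi(\zeta)\qquad\text{whenever }0\le x'-x\le2\zeta\,.
\end{equation}

For (a), we claim that the difference lies in $[0,2h]$ when $r\le\Delta-1$. By induction on $|V(H)|$, using \eqref{eqWeitz} and \eqref{eqIncrement}, it lies in $[2h-2r\varphi(h),2h]$. Lemma~\ref{lemTree} shows that this interval is contained in $[0,2h]$ when $r\le\Delta-1$, and in $[-2h,2h]$ when $r=\Delta$.

For (b), the same induction bounds the absolute difference by $2\zeta$ when $r\le\Delta-1$. When $r=\Delta$ it gives $2\zeta+2\varphi(\zeta)\le4\zeta$.
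\end{proof}

Taking $g=0$ in part (a) and using spin-flip symmetry, we obtain for $B<B_c$ and $\lam\le\lam_c$
\begin{equation}\label{eqMean}
|\E\sig_v|\le|x_v(G,h\one)|\le h\,.
\end{equation}

\subsection{Expectations of odd functions}
A function $F$ of the spins is \emph{odd} if $F(-\sig)=-F(\sig)$. The martingale argument below is the one used for composition in differential privacy \cite{DRV}.

\begin{lemma}\label{lemOdd}
Let $B<B_c$ and $\lam\le\lam_c$. If $F$ is odd and depends on at most $N$ spins, then for every $L\ge2$,
\[
|\E F|\le h\sqrt N\,\Big(L\,\E|F|+2e^{-(L-1)^2/2}\|F\|_\infty\Big)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $h\sqrt N\le1$. Let $\nu$ be the marginal of $\mu_{G,h\one}$ on the spins $\sig_1,\dots,\sig_N$ that determine $F$. The marginal of $\mu_{G,-h\one}$ is then $\sig\mapsto\nu(-\sig)$. Put $\Lambda=\log(\nu(\sig)/\nu(-\sig))$. Pairing $\sig$ with $-\sig$ gives $\E F=\E[F\tanh(\Lambda/2)]$.

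Let $\tanh x_i$ and $\tanh x_i'$ be the means of $\sig_i$ given $\sig_1,\dots,\sig_{i-1}$ under the fields $h$ and $-h$, respectively. Conditioning deletes vertices and adds the same fields to both models, so $|x_i-x_i'|\le2h$ by Lemma~\ref{lemCompare}(a). We have
\[
\Lambda=\sum_i(x_i-x_i')(\sig_i-\tanh x_i)+\sum_i\Big((x_i-x_i')\tanh x_i-\log\frac{\cosh x_i}{\cosh x_i'}\Big)\,.
\]
By Taylor's theorem, each term of the second sum lies in $[0,2h^2]$. The first sum is a martingale whose increments lie conditionally in intervals of length $4h$. The Azuma--Hoeffding inequality gives
\[
\Prob\big(|\Lambda|/2>h\sqrt N(1+r)\big)\le2e^{-r^2/2}\qquad(r\ge0)\,.
\]
Finally, $|\E F|\le h\sqrt NL\,\E|F|+\|F\|_\infty\E(|\Lambda|/2-h\sqrt NL)_+$. Integrating the tail bound over $r\ge L-1$ completes the proof.
\end{proof}

\section{An identity for the magnetization}\label{secIdentity}

In this section we write $m_K-m_G$ as a sum over edges and prove Theorem~\ref{thmAll}.

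Let $N[v]$ be the closed neighborhood of $v$. An \emph{arc} is an ordered pair $uv$ with $v\in N[u]$, so loops are included. We write $\av_u$ and $\av_{uv}$ for uniform averages over vertices and arcs. Let $P$ be the symmetric stochastic matrix with $P_{uv}=1/n$ on arcs and zero elsewhere. For functions $F,F'$ on $V$,
\begin{equation}\label{eqForm}
\av_{uv}(F_u\pm F_v)(F'_u\pm F'_v)=2\av_uF_u\,((1\pm P)F')_u\,.
\end{equation}
Define
\[
s=P\sig\,,\qquad D_{uv}=s_u-s_v\,,\qquad y_v=s_v-\frac{\sig_v}n\,,\qquad t(y)=\tanh(h-by)\,,\qquad t_v=t(y_v)\,.
\]
Then $t_v$ is the conditional mean of $\sig_v$ given all the other spins.

\subsection{The edge identity}
For $\psi:\R\to\R$ and $\kappa=1/n$, let
\begin{align}
(\cR\psi)(y)&=t(y)-\frac{1+t(y)}2(1-y-\kappa)\psi(y+\kappa)+\frac{1-t(y)}2(1+y-\kappa)\psi(y-\kappa)\,,\label{eqR}\\
Q_G(\psi)&=\av_{uv}\E\big[\one_{\sig_u\ne\sig_v}\tanh(bD_{uv})\,(\psi(s_u)-\psi(s_v))\big]\,.\notag
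\end{align}
Note that $Q_K(\psi)=0$, because $D_{uv}=0$ in a clique.

\begin{proposition}\label{propIdentity}
For every $\psi$, we have $\av_v\E(\cR\psi)(y_v)=m_G+Q_G(\psi)$.
\end{proposition}

\begin{proof}
The quantity $(\cR\psi)(y_v)$ is the conditional mean of $\sig_v-(\sig_v-s_v)\psi(s_v)$ given the spins other than $\sig_v$. Since $\sig-s=(1-P)\sig$, \eqref{eqForm} gives
\[
\av_v\E(\cR\psi)(y_v)=m_G-\tfrac12\av_{uv}\E\big[(\sig_u-\sig_v)(\psi(s_u)-\psi(s_v))\big]\,.
\]
Fix an edge $uv$, and condition on $\sig_u\ne\sig_v$ and on all the other spins. This determines $s_u$ and $s_v$, and the conditional law of $\sig_u$ is proportional to $e^{-bD_{uv}\sig_u}$. Hence $(\sig_u-\sig_v)/2=\sig_u$ has conditional mean $-\tanh(bD_{uv})$.
\end{proof}

\subsection{A maximum principle}
Suppose that a square matrix $M$ has nonpositive off-diagonal entries and positive row sums. Then $Mx\ge0$ implies $x\ge0$, as one sees from a smallest coordinate of $x$. In particular $M$ is invertible. We use this fact twice.

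\begin{proof}[Proof of Theorem~\ref{thmAll}]
We first choose $\psi$ so that $(\cR\psi)(y_v)$ is constant. Put
\[
\gamma=B^2\,,\qquad z_j=\lam B^{2j-\Delta}\,,\qquad p_j=\frac{z_j}{1+z_j}\,,\qquad a_j=\frac1n\psi\Big(1-\frac{2j}n\Big)\,.
\]
If $v$ has $j$ minus neighbors, then $t_v=1-2p_j$. So $(\cR\psi)(y_v)$ equals a constant $1-2\alpha$ provided that
\begin{equation}\label{eqPoisson}
p_j+j(1-p_j)a_j-(\Delta-j)p_ja_{j+1}=\alpha\qquad(0\le j\le\Delta)\,.
\end{equation}
Subtracting consecutive equations, we see that \eqref{eqPoisson} holds for some $\alpha$ if and only if, for $1\le j\le\Delta$,
\[
\big[j(1-p_j)+(\Delta-j+1)p_{j-1}\big]a_j-(j-1)(1-p_{j-1})a_{j-1}-(\Delta-j)p_ja_{j+1}=p_{j-1}-p_j\,.
\]
This system involves only $a_1,\dots,a_\Delta$. Its row sums and right-hand sides are positive, because $p_j<p_{j-1}$. It therefore has a unique solution, and all $a_j$ are positive. Applying Proposition~\ref{propIdentity} to both $G$ and $K$, we obtain
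\begin{equation}\label{eqExact}
m_K-m_G=Q_G(\psi)\,.
\end{equation}

Next we show that $d_j=a_j-a_{j+1}$ is positive for $1\le j\le\Delta-1$. Multiplying \eqref{eqPoisson} by $1+z_j$ gives
\[
F_j:=ja_j-(\Delta-j)z_ja_{j+1}=\alpha+(\alpha-1)z_j\,.
\]
As $z_{j+1}=\gamma z_j$, it follows that $F_{j+1}-(1+\gamma)F_j+\gamma F_{j-1}=0$. In terms of the differences, this reads
\[
\big[j+1+(\Delta-j+\gamma)z_j\big]d_j-\gamma(j-1)d_{j-1}-\gamma(\Delta-j-1)z_jd_{j+1}=(1-\gamma)(1-z_j)a_j
\]
for $1\le j\le\Delta-1$. Only $d_1,\dots,d_{\Delta-1}$ appear, and the row sums are again positive. The hypothesis $\lam\le B^{\Delta-2}$ says that $z_1\le1$. So the right-hand side is nonnegative, and it is positive for $j\ge2$. Hence all $d_j\ge0$, and then $d_j>0$ for $j\ge2$. The equation for $j=1$ gives $d_1>0$ as well.

On the event $\sig_u\ne\sig_v$, both $s_u$ and $s_v$ lie in $\{1-2j/n:1\le j\le\Delta\}$, where $\psi$ is strictly increasing. Thus $Q_G(\psi)\ge0$, with equality exactly when $N[u]=N[v]$ for every edge $uv$. This means that every component is a clique. Now \eqref{eqExact} and Lemma~\ref{lemRange} complete the proof.
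\end{proof}

\section{Clique minimization near the critical point}\label{secWindow}

In this section we prove Theorem~\ref{thmMain}. By Theorem~\ref{thmAll}, we may assume here and in Section~\ref{secThird} that
\begin{equation}\label{eqWindow}
\frac{\Delta-2}{\Delta+1}<B<B_c\qquad\text{and}\qquad B^{\Delta-2}<\lam\le\lam_c\,.
\end{equation}
Since $m_G$ is a weighted average over components, we also assume that $G$ is connected and $G\ne K$.

From now on, $n=\Delta+1$ is large. The letters $c,C$ denote positive absolute constants. All asymptotic notation refers to $n\to\infty$ and is uniform in $G$, $B$, $\lam$ and the vertices involved. An event is \emph{rare} if its probability is $n^{-\omega(1)}$.

By \eqref{eqWindow}, we have $\frac1{\Delta-1}<\beta<\frac3{2(\Delta-2)}$ and $h<(\Delta-2)\beta$. With Lemma~\ref{lemTree}, this gives
\begin{equation}\label{eqParams}
\begin{gathered}
0<h\le\tfrac32\,,\qquad 1<b\le\tfrac32+O(1/n)\,,\qquad h=x_*+b\tanh x_*+O(1/n)\,,\\
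b\le\cosh^2x_*+O(1/n)=1+O(h^2+1/n)\,.
\end{gathered}
\end{equation}
Write $D_{uv}=\langle\ell_{uv},\sig\rangle$, where $\ell_{uv}=(\one_{N[u]}-\one_{N[v]})/n$, and set
\[
\delta_{uv}=\|\ell_{uv}\|_1=n\|\ell_{uv}\|_2^2\,,\qquad\delta=\av_{uv}\delta_{uv}\,,\qquad\cD=\av_{uv}\E D_{uv}^2\,.
\]
We will prove the quantitative bound
\begin{equation}\label{eqGoal}
m_K-m_G\ge c\,h\,\cD>0\,.
\end{equation}

\subsection{Integration by parts}
Let $\partial_wF$ be half the difference between the values of $F$ at $\sig_w=1$ and at $\sig_w=-1$. Conditioning on the other spins gives
\begin{equation}\label{eqStein}
\E[(\sig_w-t_w)F]=\E[(1-t_w^2)\,\partial_wF]\,.
\end{equation}
The tail bound in the next lemma is an instance of Chatterjee's method \cite{Cha}; see \cite{DM} for its use on graphs of large degree.

\begin{lemma}\label{lemStein}
Let $a\in\R^V$ and $S=\sum_wa_w(\sig_w-t_w)$. Then $\Prob(|S|>x\|a\|_2)\le2e^{-x^2/12}$ for $x\ge0$, and $\E\langle a,\sig\rangle^2\ge c\|a\|_2^2$. In particular,
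\begin{equation}\label{eqLower}
\E D_{uv}^2\ge c\,\delta_{uv}/n\qquad\text{and}\qquad\cD\ge c\,\delta/n\ge c\,n^{-3}\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\partial_wS|\le a_w':=|a_w|+\beta\sum_{u\sim w}|a_u|$, and $\sum_w|a_w|a_w'\le(1+b)\|a\|_2^2\le3\|a\|_2^2$. The inequality $|e^x-e^y|\le|x-y|(e^x+e^y)/2$ implies that $\E[(1-t_w^2)|\partial_we^{rS}|]\le2|r|a_w'\,\E e^{rS}$. By \eqref{eqStein}, $|\E Se^{rS}|\le6|r|\|a\|_2^2\,\E e^{rS}$. Integrating gives $\E e^{rS}\le e^{3r^2\|a\|_2^2}$, and the tail bound follows.

Also by \eqref{eqStein}, $\E S^2\le3\|a\|_2^2$ and $\E[S\langle a,\sig\rangle]=\sum_wa_w^2\,\E(1-t_w^2)\ge c\|a\|_2^2$. The Cauchy--Schwarz inequality gives the second claim. Finally, as $G$ is connected and is not a clique, every $u$ has a neighbor $v$ with $N[v]\ne N[u]$. Hence $\delta\ge n^{-2}$.
\end{proof}

\subsection{Proof of the main theorem}
We state four ingredients and show how they imply \eqref{eqGoal}, deferring their proofs. Let $m_0=m_0(h,b)$ be the unique solution of $t(m_0)=m_0$. The first ingredient is a smooth version of \eqref{eqExact}.

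\begin{lemma}\label{lemKernel}
There is a smooth function $\Gamma(x,y,h,b,\kappa)$ on $\R^3\times(0,\infty)\times\R$ with the following properties.
\begin{enumerate}[(a)]
\item It changes sign when $(x,y,h)$ is replaced by $(-x,-y,-h)$.
\item Near the origin, $\Gamma(x,y,h,1,0)=\frac1{48}(5h-2x-2y)+O(|x|^3+|y|^3+|h|^3)$.
\item Under \eqref{eqWindow}, $\Gamma(m_0,m_0,h,b,0)\ge ch$.
\item Under \eqref{eqWindow}, with $\Gamma_{uv}=\Gamma\big(s_u-\frac{\sig_u+\sig_v}n,\,s_v-\frac{\sig_u+\sig_v}n,\,h,b,\frac1n\big)$,
\[
m_K-m_G=\av_{uv}\E[D_{uv}^2\Gamma_{uv}]+O(hn^{-4})\,.
\]
\end{enumerate}
\end{lemma}

The second ingredient is enough when $h>n^{-1/30}$.

\begin{lemma}\label{lemConc}
For each vertex $v$, the event $|s_v-m_0|>Cn^{-1/20}$ is rare.
\end{lemma}

The last two ingredients concern the case $h\le n^{-1/30}$. In that case we set
\[
L=\log^2n\,,\qquad\eta=h+n^{-1/4}L\,,\qquad\eps=n^{-1/15}\,.
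\]
Note that $1/n\le\eta^3$ and $b-1=O(\eta^2)$.

\begin{definition}
A function $R$ of the spins is \emph{small} if $R=R^\circ+R'$, where $R^\circ$ is an odd function of $O(n)$ spins, the bounds $R^\circ=O(1)$ and $R'=O(h)$ always hold, and the bounds $R^\circ=O(\eta^3)$ and $R'=O(h\eta^2)$ hold outside a rare event.
\end{definition}

\begin{lemma}\label{lemSmall}
Suppose that $h\le n^{-1/30}$.
\begin{enumerate}[(a)]
\item For each vertex $v$, the event $|s_v|>C\eta$ is rare.
\item If $R$ is small and $e,e'$ are arcs, then
\[
\E R=O(\eps h)\qquad\text{and}\qquad\E[RD_eD_{e'}]=O\big(\eps h(\E D_e^2+\E D_{e'}^2)\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{propThird}
If $h\le n^{-1/30}$, then $\av_{uv}\E[D_{uv}^2(s_u+s_v)]=(1+o(1))\,h\cD$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By \eqref{eqLower}, the error in Lemma~\ref{lemKernel}(d) is $o(h\cD)$.

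Suppose first that $h>n^{-1/30}$. Lemmas~\ref{lemKernel}(c) and~\ref{lemConc} give $\Gamma_{uv}\ge ch-O(n^{-1/20})\ge ch/2$ outside a rare event. The rare event contributes $n^{-\omega(1)}=o(h\cD)$, and \eqref{eqGoal} follows.

Now suppose that $h\le n^{-1/30}$. We claim that $\Gamma_{uv}-\frac1{48}(5h-2s_u-2s_v)$ is small. Take $R^\circ$ to be this expression with $h$ replaced by $0$ and $b$ unchanged. It is odd by Lemma~\ref{lemKernel}(a). The gradient of $\Gamma$ in its first three variables is an even function of them. So, by Lemma~\ref{lemKernel}(b), this gradient is $\frac1{48}(-2,-2,5)+O(\eta^2)$ when those variables are $O(\eta)$ and $|b-1|+|\kappa|=O(\eta^2)$. With Lemma~\ref{lemSmall}(a), this proves the claim. Lemma~\ref{lemSmall}(b) and Proposition~\ref{propThird} now give
\[
m_K-m_G=\frac{5h\cD-2h\cD}{48}+o(h\cD)=\Big(\frac1{16}+o(1)\Big)h\cD\,.\qedhere
\]
\end{proof}

\subsection{Construction of the kernel}

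\begin{proof}[Proof of Lemma~\ref{lemKernel}]
We treat $\kappa$ in \eqref{eqR} as a free parameter, and make $\cR\psi$ constant up to order $\kappa^5$. Taylor expansion in $\kappa$ gives
\[
\cR\psi=t-(t-y)\psi+\sum_{j=1}^4\kappa^j\mathcal L_j\psi+O(\kappa^5)\,,
\]
where the $\mathcal L_j$ are linear differential operators in $y$ with coefficients smooth in $(y,h,b)$. The secant slope
\[
\chi(y)=\frac{m_0-t(y)}{y-m_0}=b\int_0^1\cosh^{-2}\big(h-bm_0-br(y-m_0)\big)\,dr
\]
is smooth and positive, and $t(y)-y=-(y-m_0)(1+\chi(y))$. For $i=0,\dots,4$, define successively
\[
F_0=t\,,\qquad F_i=\sum_{j=1}^i\mathcal L_j\psi_{i-j}\quad(i\ge1)\,,\qquad\psi_i(y)=\frac{F_i(y)-F_i(m_0)}{t(y)-y}\,.
\]
Each $\psi_i$ is smooth in $(y,h,b)$. With $\psi=\sum_{i=0}^4\kappa^i\psi_i$ and $\widetilde m=\sum_{i=0}^4\kappa^iF_i(m_0)$, we obtain
\[
(\cR\psi)(y)=\widetilde m+\kappa^5F(y,h,b,\kappa)
\]
for a smooth function $F$. Under $(y,h)\mapsto(-y,-h)$, the map $\cR$ takes even functions to odd ones, and hence so does each $\mathcal L_j$. By induction each $\psi_i$ is even, and so $F$ is odd.

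Under \eqref{eqWindow}, Lemma~\ref{lemOdd} with $L=\log^2n$ gives
\[
\E F(y_v,h,b,\tfrac1n)=\E F(y_v,0,b,\tfrac1n)+O(h)=O(h\sqrt n\log^2n)\,.
\]
This holds for $K$ as well as for $G$. Proposition~\ref{propIdentity} therefore gives $m_K-m_G=Q_G(\psi)+O(hn^{-4})$. Now set
\[
\Gamma=\frac{\cosh(b(x-y))}{\cosh(b(x-y))+e^{-2b\kappa}\cosh(2h-b(x+y))}\cdot\frac{\tanh(b(x-y))}{x-y}\cdot\frac{\psi(x)-\psi(y)}{x-y}\,,
\]
extended smoothly to $x=y$. For an edge $uv$, the first two arguments of $\Gamma_{uv}$ do not depend on $\sig_u,\sig_v$, and they equal $s_u,s_v$ when $\sig_u\ne\sig_v$. At these arguments, the first factor is the probability that $\sig_u\ne\sig_v$ given the other spins. This proves (d). The first two factors are even and the third is odd, which proves (a).

At $\kappa=0$ we have $\psi=\psi_0=\chi/(1+\chi)$. Since $\chi'(m_0)=b^2m_0(1-m_0^2)$ and $ch\le m_0\le\tanh\frac32$, we get (c). For (b), take $b=1$, and put $w=h-y$ and $w_0=h-m_0=h/2+O(|h|^3)$. Up to terms of fourth order in $(y,h)$,
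\[
\chi=1-\tfrac13(w^2+ww_0+w_0^2)\qquad\text{and}\qquad\psi_0=\tfrac12-\tfrac1{12}(w^2+ww_0+w_0^2)\,.
\]
Thus the third factor of $\Gamma$ has linear part $\frac1{12}(\frac52h-x-y)$. The first two factors equal $\frac12$ and $1$ at the origin, and (b) follows using (a).
\end{proof}

\subsection{Concentration of the local averages}

\begin{proof}[Proof of Lemma~\ref{lemConc}]
Let $\rho=n^{-1/4}$ and $I_0=[-1,1]$. Let $I_{j+1}$ be the closed $4\rho$-neighborhood of the interval $t(I_j)$. As $|t|\le\tanh4$ on $I_0$, these intervals are nested, and they all contain $m_0$. Put $\pi_j=\max_v\Prob(s_v\notin I_j)$.

Suppose that $|(P(\sig-t))_v|\le\rho$, and that $s_w\notin I_j$ for at most $\rho n$ vertices $w\in N[v]$. Then $s_v$ is within $3\rho+2/n$ of $t(I_j)$, so $s_v\in I_{j+1}$. By Lemma~\ref{lemStein} and Markov's inequality,
\[
\pi_{j+1}\le2e^{-\sqrt n/12}+\pi_j/\rho\,.
\]
Since $\pi_0=0$, it follows that $\pi_j=n^{-\omega(1)}$ for all $j\le\lceil1/\rho\rceil$. For some such $j$ we have $|I_j|-|I_{j+1}|\le2\rho$. It remains to show that this interval $I_j=[p,q]$ has length $O(\rho^{1/5})$.

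We have $q=t(p)+O(\rho)$ and $p=t(q)+O(\rho)$. Write $q=\tanh(x+d)$ and $p=\tanh(x-d)$, where $d\ge0$ and $x,d=O(1)$. Applying $\tanh^{-1}$, and then adding and subtracting, gives
\begin{equation}\label{eqTwoCycle}
h=x+\frac{b\sinh x\cosh x}{\cosh^2x+\sinh^2d}+O(\rho)\,,\qquad d=\frac{b\sinh d\cosh d}{\cosh^2x+\sinh^2d}+O(\rho)\,.
\end{equation}
As $h>0$, the first equation gives $x\ge-O(\rho)$, and then $h\le x+b\tanh x+O(\rho)$. By \eqref{eqParams}, we get $x\ge x_*-O(\rho)$, and hence $\cosh^2x\ge b-O(\rho)$. The second equation in \eqref{eqTwoCycle} now gives
\[
d\sinh^2d\le b(\sinh d\cosh d-d)+O(\rho)\le\tfrac32(\sinh d\cosh d-d)+O(\rho)\,.
\]
On the other hand,
\[
d\sinh^2d-\tfrac32(\sinh d\cosh d-d)=\sum_{i\ge2}\frac{(i-1)(2d)^{2i+1}}{2\,(2i+1)!}\ge\frac2{15}d^5\,.
\]
Thus $q-p\le2d=O(\rho^{1/5})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemSmall}]
For (a), let $\zeta=C_1(h+n^{-1/4})$, where $C_1$ is a large absolute constant. By convexity of $\tanh^{-1}$ on $[0,1)$, we have $\varphi(\zeta)\le\beta\tanh\zeta$. Since $\zeta=o(1)$, \eqref{eqParams} gives
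\[
2\zeta-2(\Delta-1)\varphi(\zeta)\ge\tfrac12\zeta^3-C(h^2+1/n)\zeta\ge n^{-3/4}\,.
\]
Apply Lemma~\ref{lemCompare}(b) to the fields $h\one$ and $h\one+\tau\one_{N[v]}$, where $|\tau|\le n^{-3/4}$. With \eqref{eqMean}, it shows that the mean of $s_v$ under the second field is at most $5\zeta$ in absolute value. Integrating in $\tau$ gives $\log\E e^{\tau ns_v}\le5n|\tau|\zeta$. Markov's inequality with $\tau=\pm n^{-3/4}$ yields $\Prob(|s_v|>5\zeta+n^{-1/4}L)\le2e^{-L}$.

For (b), let $(F,M)$ be either $(1,1)$ or $(D_eD_{e'},\,\E D_e^2+\E D_{e'}^2)$. Then $F$ is a bounded even function of $O(n)$ spins, and $\E|F|\le M$. By \eqref{eqLower}, either $F=0$ or $M\ge cn^{-2}$, so contributions of rare events can be absorbed. We obtain $\E|R'F|=O(h\eta^2M)$ and $\E|R^\circ F|=O(\eta^3M)$. Combining the latter bound with Lemma~\ref{lemOdd},
\[
|\E R^\circ F|\le C\min\{1,h\sqrt nL\}\,\eta^3M\le C(h^3+hn^{-1/4}L^4)M\,.
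\]
The claim follows, because $\eta^2$, $h^2$ and $n^{-1/4}L^4$ are all $O(\eps)$.
\end{proof}

\section{Third-moment computation}\label{secThird}

In this section we prove Proposition~\ref{propThird}, so $h\le n^{-1/30}$ throughout. Define vectors indexed by $V$:
\[
X=(1-P)s\,,\qquad Y=\E X\,,\qquad W=(1+P)s-h\one\,,\qquad r_w=t_w+s_w-h\,.
\]
They satisfy
\begin{equation}\label{eqXW}
2s=h\one+W+X\,,\qquad(1+P)X=(1-P)W\,,\qquad W=P(\sig-t+r)\,.
\end{equation}

Call a polynomial $g$ \emph{bounded} if the absolute values of its coefficients sum to $O(1)$; its degree may grow with $n$. Then $g(P)$ has norm $O(1)$ on every $\ell^p(V)$, and we abbreviate $g(P)$ to $g$. Since $X_u$ is the average of $D_{uv}$ over $v\in N[u]$, we can write
\begin{equation}\label{eqCombination}
(gX)_u=\sum_ec_{u,e}D_e\,,\quad\text{where}\quad\sum_e|c_{u,e}|=O(1)\quad\text{and}\quad\av_u\sum_e|c_{u,e}|\,\E D_e^2=O(\cD)\,.
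\end{equation}
The last bound holds because $P$ is doubly stochastic. In particular, $\av_u\E(gX)_u^2=O(\cD)$.

\subsection{An approximate Wick formula}

\begin{lemma}\label{lemWick}
Each $r_w$ is small. For every vertex $u$ and all arcs $e,e'$,
\[
\E[W_uD_eD_{e'}]=(P\ell_e)_u\,\E D_{e'}+(P\ell_{e'})_u\,\E D_e+O\big(\eps h(\E D_e^2+\E D_{e'}^2)\big)\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemSmall}(a), the decomposition
\[
r_w=\big(s_w-\tanh(by_w)\big)-\int_0^h\tanh^2(x-by_w)\,dx
\]
shows that $r_w$ is small. The variables $t_w^2D_e$ and $(1-t_w^2)\sig_w/n$ are small too: for each, obtain $R^\circ$ by replacing $t_w^2$ with $\tanh^2(by_w)$.

Now expand $W_u=\sum_wP_{uw}(\sig_w-t_w+r_w)$. By Lemma~\ref{lemSmall}(b), the terms with $r_w$ contribute only to the error. By \eqref{eqStein},
\[
\E[(\sig_w-t_w)D_eD_{e'}]=\E\Big[(1-t_w^2)\big(\ell_e(w)D_{e'}+\ell_{e'}(w)D_e-2\ell_e(w)\ell_{e'}(w)\sig_w\big)\Big]\,.
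\]
By Lemma~\ref{lemSmall}(b) and the bound $|\ell_{e'}(w)|\le1/n$, this equals
\[
\ell_e(w)\,\E D_{e'}+\ell_{e'}(w)\,\E D_e+O\big(\eps h(|\ell_e(w)|+|\ell_{e'}(w)|)\big)\,.
\]
Finally, $\sum_wP_{uw}|\ell_e(w)|\le\delta_e/n=O(\E D_e^2)$ by \eqref{eqLower}, and likewise for $e'$.
\end{proof}

The main terms in Lemma~\ref{lemWick} will involve the mean $Y$. They are negligible on average, because $Y$ is close to an eigenvector of $P$ with eigenvalue $-1$.

\begin{lemma}\label{lemTrace}
Let $g,g'$ be bounded polynomials and let $Y'=gY$. Then
\[
\av_{uv}\frac{\delta_{uv}}n\,|Y'_u+Y'_v|=O(\sqrt\eps\,h\cD)
\qquad\text{and}\qquad
\av_uY'_u\,\big(P^2(1-P)g'\big)_{uu}=O(\sqrt\eps\,h\cD)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eqMean}, $\|Y'\|_\infty=O(h)$. By \eqref{eqXW}, $(1+P)Y=(1-P)P\,\E r$. The entry of this vector at $u$ is the average of $\langle\ell_{uv},\E r\rangle$ over $v\in N[u]$. Since $\|\E r\|_\infty=O(\eps h)$, we get $\av_u|((1+P)Y')_u|=O(\eps h\delta)$. Now \eqref{eqForm} gives
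\begin{equation}\label{eqStaggered}
\av_{uv}(Y'_u+Y'_v)^2=O(\eps h^2\delta)\,.
\end{equation}
The first claim follows from the Cauchy--Schwarz inequality, the bound $\delta_{uv}^2\le2\delta_{uv}$, and \eqref{eqLower}.

For the second, let $\mathsf Y$ be the diagonal matrix with entries $Y'_u$, and let $M=P(1-P)g'$. As $M$ commutes with $P$,
\[
2|\tr(\mathsf YPM)|=\big|\tr\big((\mathsf YP+P\mathsf Y)M\big)\big|\le\|\mathsf YP+P\mathsf Y\|_{\mathrm{HS}}\,\|M\|_{\mathrm{HS}}\,,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. The first matrix has entries $P_{uv}(Y'_u+Y'_v)$, so its squared norm is $O(|V|\eps h^2\delta/n)$ by \eqref{eqStaggered}. Row $u$ of $P(1-P)$ is the average of $\ell_{uv}$ over $v\in N[u]$, so $\|M\|_{\mathrm{HS}}^2=O(|V|\delta/n)$. Dividing by $|V|$ and using \eqref{eqLower} completes the proof.
\end{proof}

\subsection{Reduction to a smoothed third moment}
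For an integer $k\ge1$, let
\[
g_k(x)=\frac1k\sum_{j=0}^{k-1}(-x)^j\,,\qquad Z=g_kX\,,\qquad U_{uv}=Z_u+Z_v\,.
\]

\begin{lemma}\label{lemReduction}
We have $\av_{uv}\E[D_{uv}^2(s_u+s_v)]=h\cD-\frac18\av_{uv}\E U_{uv}^3+O(k\sqrt\eps\,h\cD)$.
\end{lemma}

\begin{proof}
We proceed in three steps.

\medskip\noindent\emph{Step 1: replacing $s_u+s_v$.}
By \eqref{eqXW}, $s_u+s_v=h+\frac12(W_u+W_v)+\frac12(X_u+X_v)$. Since $G$ is regular, $(P\ell_{uv})_u+(P\ell_{uv})_v=(P^2)_{uu}-(P^2)_{vv}=0$. Lemma~\ref{lemWick} therefore gives
\begin{equation}\label{eqStepOne}
\av_{uv}\E[D_{uv}^2(s_u+s_v)]=h\cD+\tfrac12\av_{uv}\E[D_{uv}^2(X_u+X_v)]+O(\eps h\cD)\,.
\end{equation}

\medskip\noindent\emph{Step 2: replacing $D_{uv}$.}
Let $g(x)=(3-x)/2$ and $D'_{uv}=D_{uv}+\frac12(X_u-X_v)=(gs)_u-(gs)_v$. By \eqref{eqXW},
\[
D_{uv}^2=\tfrac14(X_u-X_v)^2+\tfrac12(W_u-W_v)D'_{uv}\,.
\]
Put $A=P^2(1-P)$. We extend Lemma~\ref{lemWick} by linearity, using \eqref{eqCombination}. Up to an error $O(\eps h\cD)$, the average of $\E[(W_u-W_v)D'_{uv}(X_u+X_v)]$ over arcs then equals
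\[
\av_{uv}\langle\ell_{uv},g\ell_{uv}\rangle(Y_u+Y_v)+\av_{uv}(A_{uu}-A_{vv})\,\E D'_{uv}\,.
\]
In the first term, $|\langle\ell_{uv},g\ell_{uv}\rangle|\le2\delta_{uv}/n$. By \eqref{eqForm}, the second term equals $2\av_uA_{uu}(gY)_u$. Both are $O(\sqrt\eps\,h\cD)$ by Lemma~\ref{lemTrace}. Using \eqref{eqForm} once more,
\begin{equation}\label{eqStepTwo}
\av_{uv}\E[D_{uv}^2(X_u+X_v)]=\tfrac12\av_u\E\big[X_u^2\,((1-P)X)_u\big]+O(\sqrt\eps\,h\cD)\,.
\end{equation}

\medskip\noindent\emph{Step 3: moving along the walk.}
For polynomials $f_1,f_2,f_3$, define the symmetric trilinear form
\[
T[f_1,f_2,f_3]=\av_u\E\big[(f_1X)_u(f_2X)_u(f_3X)_u\big]\,,\qquad T_0=T[1,1,1]\,.
\]
Suppose that the $f_i$ are bounded. We have $(1+P)f_1X=(1-P)f_1W$ and $f_iX=f_i(1-P)P\sig$. By Lemma~\ref{lemWick} and \eqref{eqCombination},
\begin{align*}
T[(1+P)f_1,f_2,f_3]&=\av_u\big(P^2(1-P)^2f_1f_2\big)_{uu}(f_3Y)_u\\
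&\quad+\av_u\big(P^2(1-P)^2f_1f_3\big)_{uu}(f_2Y)_u+O(\eps h\cD)\,.
\end{align*}
This is $O(\sqrt\eps\,h\cD)$ by Lemma~\ref{lemTrace}. Removing one factor of $-P$ at a time, we get
\[
T[(-P)^i,(-P)^j,(-P)^l]=T_0+O\big((i+j+l)\sqrt\eps\,h\cD\big)\,.
\]
Thus the right-hand side of \eqref{eqStepTwo} is $T_0+O(\sqrt\eps\,h\cD)$, while
\[
\av_{uv}\E U_{uv}^3=2T[g_k,g_k,g_k]+6T[g_k,g_k,Pg_k]=-4T_0+O(k\sqrt\eps\,h\cD)\,.
\]
Substituting into \eqref{eqStepOne} proves the lemma.
\end{proof}

\subsection{Cancellation across edges}
We next show that $U_{uv}$ has a small absolute third moment.

\begin{lemma}\label{lemFourth}
Uniformly in $k\ge1$,
\[
\av_{uv}\E\big[U_{uv}^2(Z_u^2+Z_v^2)\big]=O(\eta^4\cD)\qquad\text{and}\qquad\av_{uv}\E|U_{uv}|^3=O(k^{-1/2}\eta^2\cD)\,.
\]
\end{lemma}

\begin{proof}
For real $x,y$ we have $(x+y)^2(x^2+y^2)\le2(x+y)(x^3+y^3)$. By \eqref{eqForm}, the first average is therefore at most $4\av_u\E[Z_u^3((1+P)Z)_u]$. Fix $u$, and let $a$ be row $u$ of $g_k(1-P)P$. Then $\|a\|_1=O(1)$ and $\|a\|_2^2=O(1/n)$. By \eqref{eqXW},
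\[
Z_u=\langle a,\sig\rangle\qquad\text{and}\qquad((1+P)Z)_u=\langle a,\sig-t\rangle+\langle a,r\rangle\,.
\]
We have $|\partial_wZ_u^3|\le C|a_w|(Z_u^2+a_w^2)$, and $a_w^2\le\|a\|_2^2\le C\,\E Z_u^2$ by Lemma~\ref{lemStein}. So \eqref{eqStein} gives $\E[Z_u^3\langle a,\sig-t\rangle]=O(\E Z_u^2/n)$, whose average over $u$ is $O(\eta^4\cD)$.

For each arc $e$ and vertex $w$, we have $|D_er_w|=O(\eta^4)$ outside a rare event. Hence $\E|D_e^3r_w|\le C\eta^4\,\E D_e^2+n^{-\omega(1)}$. By \eqref{eqCombination}, Jensen's inequality and \eqref{eqLower}, we obtain $\av_u\E|Z_u^3\langle a,r\rangle|=O(\eta^4\cD)$. This proves the first bound, and in particular $\av_{uv}\E U_{uv}^4=O(\eta^4\cD)$.

On $[-1,1]$ we have $|g_k(x)|\le1$ and $|(1+x)g_k(x)|\le2/k$. By \eqref{eqForm} and the spectral theorem, $\av_{uv}\E U_{uv}^2\le\frac4k\av_u\E X_u^2\le4\cD/k$. The second bound follows by the Cauchy--Schwarz inequality.
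\end{proof}

\subsection{Sampling the random walk}
When $h$ is very small, we must still extract a factor $h$ from $\E U_{uv}^3$. To apply Lemma~\ref{lemOdd}, we approximate $Z_u$ by a random linear form in few spins.

Independently of $\sig$, let $J$ be uniform on $\{0,\dots,k-1\}$, and let $u=w_0,w_1,\dots$ be an independent random walk with transition matrix $P$. Put $\xi_u=(-1)^JD_{w_Jw_{J+1}}$. Given $\sig$, the mean of $\xi_u$ is $Z_u$. Let $\widehat Z_u$ be the average of $N$ copies of $\xi_u$ that are independent given $\sig$. From now on $\E$ also averages over this extra randomness.

\begin{lemma}\label{lemSampling}
We have $\av_u\E|\widehat Z_u-Z_u|^3=O(k^{1/2}N^{-3/2}\eta^2\cD)$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eqXi}
\av_u\E(\xi_u-X_u)^2=O(\cD)\qquad\text{and}\qquad\av_u\E(\xi_u-X_u)^4=O(k\eta^4\cD)\,.
\end{equation}
Indeed, given $\sig$, the variable $X_u$ is constant and $\widehat Z_u-Z_u$ is an average of $N$ independent centered variables. So \eqref{eqXi} bounds its averaged second and fourth moments by $O(\cD/N)$ and $O(k\eta^4\cD/N^2)$. The Cauchy--Schwarz inequality then gives the lemma.

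When $u$ is uniform, $w_Jw_{J+1}$ is a uniform arc. This gives the first bound in \eqref{eqXi}. For the second, write
\begin{equation}\label{eqSplit}
\xi_u-X_u=(-1)^J\big(D_{w_Jw_{J+1}}-X_{w_J}\big)+\big((-1)^JX_{w_J}-X_u\big)\,.
\end{equation}

By \eqref{eqXW}, $2(D_{uv}-X_u)=(W_u-W_v)-(X_u+X_v)$. This shows that $\av_{uv}\E(W_u-W_v)^2=O(\cD)$. Outside a rare event, $|(P(\sig-t))_u|\le n^{-1/2}L$ by Lemma~\ref{lemStein}, and $(Pr)_u=O(\eta^3)$. In that case $W_u=O(\eta^2)$. Hence $\av_{uv}\E(W_u-W_v)^4=O(\eta^4\cD)$. Lemma~\ref{lemFourth} with $k=1$ gives the same bound for $X_u+X_v$. So the first term of \eqref{eqSplit} has averaged fourth moment $O(\eta^4\cD)$.

For the second term, put $F_u=X_u|X_u|$. For real $x,y$,
\[
(x-y)^4\le4\big(x|x|-y|y|\big)^2\qquad\text{and}\qquad\big(x|x|+y|y|\big)^2\le2(x+y)^2(x^2+y^2)\,.
\]
Also $1-(-x)^j\le j(1+x)$ on $[-1,1]$; this is the inequality behind the Markov type of Hilbert space \cite{Ball}. For $j<k$, these facts and the spectral theorem give
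\begin{align*}
\av_u\E\big((-1)^jX_{w_j}-X_u\big)^4&\le8\av_u\E\big[F_u\,((1-(-P)^j)F)_u\big]\\
&\le4k\av_{uv}\E(F_u+F_v)^2=O(k\eta^4\cD)\,.
\end{align*}
The last step is again Lemma~\ref{lemFourth} with $k=1$.
\end{proof}

We can now complete the proof of the third-moment estimate, and with it Theorem~\ref{thmMain}.

\begin{proof}[Proof of Proposition~\ref{propThird}]
Take $N=\lceil n^{1/100}\rceil$ and $k=\lceil N^{3/2}\rceil$. Then $k\sqrt\eps=o(1)$, so by Lemma~\ref{lemReduction} it suffices to show that $\av_{uv}\E U_{uv}^3=o(h\cD)$. If $h\ge n^{-1/4}$, then $\eta^2\le4h^2L^2=o(h)$, and this follows from Lemma~\ref{lemFourth}.

Suppose that $h<n^{-1/4}$, so that $\eta^2\le4n^{-1/2}L^2$. For each arc $uv$, take three copies of $\widehat U_{uv}=\widehat Z_u+\widehat Z_v$ that are independent given $\sig$. Their product has conditional mean $U_{uv}^3$. Once the walks and their lengths are fixed, the product is a bounded odd function of at most $12Nn$ spins. Apply Lemma~\ref{lemOdd} and then average over the walks. By H\"older's inequality,
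\[
|\E U_{uv}^3|\le h\sqrt{12Nn}\,\big(L\,\E|\widehat U_{uv}|^3+n^{-\omega(1)}\big)\,.
\]
Lemmas~\ref{lemFourth} and~\ref{lemSampling}, together with \eqref{eqLower}, now give
\[
\av_{uv}|\E U_{uv}^3|\le Ch\sqrt{Nn}\,L\,\eta^2\big(k^{-1/2}+k^{1/2}N^{-3/2}\big)\cD=O\big(L^3N^{-1/4}h\cD\big)=o(h\cD)\,.\qedhere
\]
\end{proof}

\section{Low-temperature expansion for bipartite graphs}\label{secBiclique}

In this section $\Delta\ge7$ and $\lam$ are fixed, and asymptotic notation refers to $B\to0$. We expand around a ground state and find the first term that depends on both the graph and the field.

\begin{proof}[Proof of Theorem~\ref{thmBiclique}]
Let $G$ be $K_{\Delta,\Delta}$ or $\mathrm{Cr}_\Delta$, with parts $V_1$ and $V_2$. Start from the configuration that is plus on $V_1$ and minus on $V_2$, and flip a set $S$. The monochromatic edges then form the edge boundary $\partial S$. With $\iota(S)=|S\cap V_1|-|S\cap V_2|$, we get
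\[
Z_G=\lam^{|V|/2}\sum_{S\subseteq V}B^{|\partial S|}\lam^{\iota(S)}\,,\qquad|\partial S|=\Delta|S|-2e(S)\ge\Delta|S|-\tfrac12|S|^2\,,
\]
where $e(S)$ counts the edges inside $S$. For $\Delta\ge7$, the last expression is at least $5\Delta-11$ when $|S|=6$ and when $|S|=\Delta+1$. By concavity, the same holds whenever $6\le|S|\le|V|/2$. Taking the complement of $S$, and then applying an automorphism that exchanges the parts, preserves both $|\partial S|$ and $\iota(S)$. Hence
\[
\log Z_G=\log\big(2\lam^{|V|/2}\big)+\log\Big(1+\sum_{1\le|S|\le5}B^{|\partial S|}\lam^{\iota(S)}\Big)+O(B^{5\Delta-11})\,.
\]
All error terms here and below are analytic in $(B,\lam)$, and may be differentiated in $\lam$.

Expand the second logarithm as a sum over tuples of sets. Each set satisfies $|\partial S|\ge(\Delta-\frac52)|S|$, so tuples of total size at least $6$ contribute $O(B^{5\Delta-11})$. Group the other tuples by the multiset $M$ of their vertices. The group of $M$ contributes $\lam^{\iota(M)}w(M)$, where $w(M)$ is the coefficient of $\prod_{v\in M}x_v$ in
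\[
\log\sum_{S\subseteq V}B^{\Delta|S|-2e(S)}\prod_{v\in S}x_v\,.
\]
Thus $w(M)$ depends only on the multiplicities and on the graph induced by the support of $M$. It vanishes if that graph is disconnected, since the sum over subsets of the support then factorizes. There are three remaining cases.
\begin{enumerate}[(i)]
\item The support induces a star, possibly a single vertex or an edge. The total contribution per vertex of such terms is the same for both graphs.
\item The support is not a star and $|M|\le4$. Then $M$ consists of two vertices from each part, so its contribution does not depend on $\lam$.
\item The support is not a star and $|M|=5$. Then $w(M)=B^{5\Delta-12}+O(B^{5\Delta-10})$ if $M$ induces $K_{2,3}$, and $w(M)=O(B^{5\Delta-10})$ otherwise.
\end{enumerate}
Half of the copies of $K_{2,3}$ have $\iota=1$, and half have $\iota=-1$. Let $q(G)$ be the number of copies divided by $|V|$. Applying $\frac\lam{|V|}\frac\partial{\partial\lam}$ to the two expansions gives
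\[
\alpha_{\mathrm{Cr}_\Delta}-\alpha_{K_{\Delta,\Delta}}=\big(q(\mathrm{Cr}_\Delta)-q(K_{\Delta,\Delta})\big)\frac{\lam-\lam^{-1}}2B^{5\Delta-12}+O(B^{5\Delta-11})\,.
\]
Two vertices in the same part have $\Delta$ common neighbors in $K_{\Delta,\Delta}$, and $\Delta-1$ in $\mathrm{Cr}_\Delta$. Therefore $q(K_{\Delta,\Delta})=\frac{\Delta-1}2\binom\Delta3$ and $q(\mathrm{Cr}_\Delta)=\frac\Delta2\binom{\Delta-1}3=\frac{\Delta-3}2\binom\Delta3$, which gives the stated formula.
\end{proof}

\end{document}
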